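\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\FF{\mathcal{F}}
\let\emptyset\varnothing

\title[A short proof of the Gir\~ao--Janzer tiling theorem]{A short proof of the Gir\~ao--Janzer theorem on monochromatic bipartite tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_1,F_2,\dots$ be bipartite graphs of maximum degree at most $\Delta$, where $F_i$ has $i$ vertices. Gir\~ao and Janzer proved that every $r$-edge coloured complete graph can be vertex-partitioned into at most $\exp(C_r\Delta)$ monochromatic copies of these graphs. We give a short proof of their theorem, which shows moreover that $O(\Delta^3r^{\Delta+3})$ copies suffice. It relies only on Hall's theorem and on the Fox--Sudakov bound for the Ramsey numbers of bounded-degree bipartite graphs.
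\end{abstract}

\maketitle

\section{Introduction}

How many monochromatic pieces of a given kind are needed to partition the vertices of an edge-coloured complete graph? For cycles, Erd\H os, Gy\'arf\'as and Pyber \cite{EGyP91} showed that the answer is bounded in terms of the number of colours alone. Their absorption argument has been the model for much later work, for which we refer to the survey \cite{Gyar16}.

Grinshpun and S\'ark\"ozy \cite{GS16} asked the same question for arbitrary graphs of bounded degree. We say that $\FF=\{F_1,F_2,\dots\}$ is a \emph{$\Delta$-bounded graph sequence} if each $F_i$ has $i$ vertices and maximum degree at most $\Delta$, and that it is \emph{bipartite} if all its members are. A \emph{monochromatic $\FF$-tiling} of an edge-coloured graph is a family of vertex-disjoint monochromatic copies of members of $\FF$ which covers every vertex. We refer to these copies as \emph{tiles}. The \emph{tiling number} $\tau_r(\FF)$ is the least $s$ (possibly infinite) such that $s$ tiles suffice for every $r$-edge coloured complete graph.

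For two colours, Grinshpun and S\'ark\"ozy bounded the tiling number of a $\Delta$-bounded sequence by $\exp(O(\Delta\log\Delta))$, and by $\exp(O(\Delta))$ in the bipartite case. They also found bipartite sequences with $\tau_2(\FF)\geq\exp(\Omega(\Delta))$. For more colours, Corsten and Mendon\c{c}a \cite{CM21} were the first to show that the tiling number is finite. The right dependence on $\Delta$ for bipartite sequences was then determined by Gir\~ao and Janzer.

\begin{theorem}[Gir\~ao--Janzer \cite{GJ24}] \label{thm:GJ}
For each $r\in\mathbb{N}$ there is a constant $C_r$ such that $\tau_r(\FF)\leq\exp(C_r\Delta)$ for all $\Delta\in\mathbb{N}$ and all bipartite $\Delta$-bounded graph sequences $\FF$.
\end{theorem}

The purpose of this paper is to give a much simpler proof of Theorem \ref{thm:GJ}. It comes with an explicit bound.

\begin{theorem} \label{thm:explicit}
There is an absolute constant $C$ such that $\tau_r(\FF)\leq C\Delta^3r^{\Delta+3}$ for all $r,\Delta\in\mathbb{N}$ and all bipartite $\Delta$-bounded graph sequences $\FF$.
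\end{theorem}

Thus Theorem \ref{thm:GJ} holds with $C_r=4\log r+O(1)$.

\subsection{Comparison with Ramsey numbers}

Write $R_r(H)$ for the least $n$ such that every $r$-edge coloured $K_n$ contains a monochromatic copy of $H$. Like the proof in \cite{GJ24}, ours starts from the following estimate, which is \cite[Theorem 1.1]{FS09} applied to the most frequent colour.

\begin{proposition}[Fox--Sudakov \cite{FS09}] \label{prop:ramsey}
Let $r,d\in\mathbb{N}$. Every bipartite graph $H$ of maximum degree at most $d$ satisfies $R_r(H)\leq 32dr^d|V(H)|$.
\end{proposition}

Let $\rho_r(\FF)=\sup_k R_r(F_k)/k$. Gir\~ao and Janzer observed that tiling bounds give Ramsey bounds: if each $F_k$ is a subgraph of $F_{k+1}$, then looking at the largest tile shows that $\rho_r(\FF)\leq\tau_r(\FF)$. What we prove is that the reverse inequality holds up to a polynomial factor.

\begin{theorem} \label{thm:main}
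There is an absolute constant $C$ such that $\tau_r(\FF)\leq Cr^3\Delta^2\rho_r(\FF)$ for all $r,\Delta\in\mathbb{N}$ and all bipartite $\Delta$-bounded graph sequences $\FF$.
\end{theorem}

Proposition \ref{prop:ramsey} gives $\rho_r(\FF)\leq32\Delta r^\Delta$, so Theorem \ref{thm:main} implies Theorems \ref{thm:explicit} and \ref{thm:GJ}.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Removing tiles greedily shrinks a vertex set by a factor $M$ at the cost of $O(\rho_r(\FF)\log M)$ tiles. Hence we can be very wasteful with the relative sizes of our sets, and the only problem is to cover a tiny leftover set $Z$.

In \cite{GJ24}, one tile has two jobs. It takes in the vertices of $Z$, and it releases the same number of its own vertices, chosen so that they too can be tiled. This requires a robust system of switchings inside the tile. Also, the tile is embedded before $Z$ is known, so it has to be ready for every vertex that it might be asked to absorb. We give the two jobs to different subgraphs, and both become easy.

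In Subsection \ref{sec:absorber} we find, in any vertex set $W$, a \emph{reservoir} $Q$ and a far smaller leftover $Z$ such that $W\setminus Z$ can be partitioned into few tiles even after up to half of $Q$ has been deleted arbitrarily. The main observation is that this flexibility can be built into a single bipartite graph of maximum degree $O(\Delta)$. Proposition~\ref{prop:ramsey} then supplies a monochromatic copy of it, with no further work.

In Subsection \ref{sec:cover} we are given $Q$, $Z$ and a second reservoir $U$. By averaging, we find a large subset $N\subset U$ and a colour, say red, such that almost all $\Delta$-tuples in $N$ have many common red neighbours in $Q$. A greedy embedding then gives one red tile containing all vertices of $Z$ that have many red neighbours in $N$. Its other vertices come from the reservoirs, so they cause no trouble. The uncovered vertices of $Z$ send few red edges to $N$. In Subsection \ref{sec:complete} we repeat the argument with these vertices as $W$ and with the unused part of $N$ as $U$. No colour can occur twice, so there are at most $r$ rounds.

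Several ingredients are borrowed. The scheme of reserving a flexible subgraph with linear Ramsey number and spending its spare vertices on the leftover is that of \cite{EGyP91}. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan \cite{BCFPS20} obtained such a subgraph for tight cycles from a bounded-degree Ramsey theorem. They also iterated inside the leftover, as did \cite{CM21} and \cite{GJ24}, and the idea of disposing of one colour per round is taken from \cite{GJ24}. Our flexible graph is built from a version of Montgomery's robustly matchable bipartite graph \cite{Mon19}, which Buci\'c and Sudakov \cite{BS23} have applied to a different Ramsey problem. The averaging and embedding steps adapt the dependent random choice arguments of Conlon \cite{Con09} and Fox and Sudakov \cite{FS09}; see also \cite{CFS16}. Our contribution is the reservoir for an arbitrary sequence $\FF$ and the way it is combined with these tools. This removes the switchings, the concentration estimates and the colour-dependent hierarchy of parameters from the proof in \cite{GJ24}.

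\medskip
\noindent\textbf{Notation and remarks.} Logarithms are natural and implied constants are absolute. Throughout Section \ref{sec:proof}, $r$ and $\Delta$ are positive integers, $\FF$ is a bipartite $\Delta$-bounded graph sequence, $\rho=\rho_r(\FF)\geq1$, and $G$ is an $r$-edge coloured complete graph. The set of neighbours of $v$ in colour $c$ is $N_c(v)$. For $W\subset V(G)$, we let $\tau(W)$ be the least number of tiles in a monochromatic $\FF$-tiling of $G[W]$, with $\tau(\emptyset)=0$. Note that a single vertex is a tile. Finally, we set
\[
\gamma=(2r)^{-(r+1)},\qquad M=(2r\Delta/\gamma)^{60\Delta},\qquad L=2\rho\log(4M^2)+3.
\]
Here $M$ is an integer with $\log M=O(r^2\Delta^2)$, so $L=O(r^2\Delta^2\rho)$.

\section{The proof of Theorem \ref{thm:main}} \label{sec:proof}

\subsection{Preliminaries}

We need two standard lemmas, and we prove both. The first is the greedy covering argument, in a form that leaves an exact number of vertices uncovered.

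\begin{lemma} \label{lem:greedy}
For every $W\subset V(G)$ and every integer $1\leq t\leq|W|$, there is a set $Z\subset W$ of size $t$ with $\tau(W\setminus Z)\leq2\rho\log(|W|/t)+1$.
\end{lemma}

\begin{proof}
While $s>t$ vertices remain, remove a tile with $\min\{s-t,\max\{1,\lfloor s/\rho\rfloor\}\}$ vertices, which exists by the definition of $\rho$. Every step except possibly the last removes at least $s/(2\rho)$ vertices. So if there are $q\geq1$ steps, then $t\leq|W|e^{-(q-1)/(2\rho)}$, which gives the bound.
\end{proof}

The second is a variant of a lemma of Montgomery \cite{Mon19}.

\begin{lemma} \label{lem:template}
For every $m\in\mathbb{N}$ there are a bipartite graph $J$ of maximum degree at most $60$, with parts $A$ and $B$ of sizes $2m$ and $3m$, and a set $Q\subset B$ of size $2m$, with the following property. For every $Q'\subset Q$ of size $m$, the graph $J$ contains a perfect matching between $A$ and $(B\setminus Q)\cup Q'$.
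\end{lemma}

\begin{proof}
Let $E$ be the union of $20$ independent uniformly random perfect matchings between two sets of size $m$. We claim that, with positive probability,
\begin{equation} \label{eq:expand}
|N_E(T)|\geq\min\{2|T|,2m/3\}\quad\text{for every subset $T$ of either side.}
\end{equation}
If this fails, then for some $1\leq j<2m/3$, some $\lceil j/2\rceil$ vertices on one side have all their neighbours among some $j$ vertices on the other. As $e^2(2/3)^8<1/3$, this has probability at most
\[
2\sum_{1\leq j<2m/3}\Big(\frac{em}{j}\Big)^{2j}\Big(\frac{j}{m}\Big)^{10j}\leq2\sum_{j\geq1}\big(e^2(2/3)^8\big)^j<1.
\]

Fix $E$ satisfying \eqref{eq:expand}. Take disjoint sets $A_1,A_2,B_0,B_1,B_2$ of size $m$, and form $J$ by placing a copy of $E$ between each $A_i$ and each $B_j$. Let $A=A_1\cup A_2$, $Q=B_1\cup B_2$ and $B=B_0\cup Q$.

Suppose that the matching does not exist for some $Q'$. By Hall's theorem, some $T\subset A$ has fewer than $|T|$ neighbours in $B_0\cup Q'$. Then $T'=(B_0\cup Q')\setminus N_J(T)$ satisfies $|T|+|T'|>2m$. At least half of $T$ lies in one $A_i$, so $T$ has at least $\min\{|T|,2m/3\}$ neighbours in each $B_j$. It has fewer than $|T|$ in $B_0$, so this minimum is $2m/3$. Hence $b=\max_j|T'\cap B_j|$ is at most $m/3$. By \eqref{eq:expand} again, $T'$ has at least $2b$ neighbours in each $A_i$, and none of them is in $T$. Thus $|T|+|T'|\leq(2m-4b)+3b\leq2m$, a contradiction.
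\end{proof}

\subsection{Constructing the reservoirs} \label{sec:absorber}

We now combine the graph $J$ with a member of $\FF$ and apply Proposition \ref{prop:ramsey} to the result.

\begin{lemma} \label{lem:reservoir}
Every $W\subset V(G)$ has disjoint, possibly empty, subsets $Q$ and $Z$ with $|Q|=2M|Z|$ such that
\[
\tau\big(W\setminus(Z\cup S)\big)\leq L\quad\text{for every $S\subset Q$ with $|S|\leq|Q|/2$.}
\]
\end{lemma}

\begin{proof}
If $|W|<M^2$, then $\tau(W)\leq L$ (for non-empty $W$, use Lemma \ref{lem:greedy} with $t=1$), and we take $Q=Z=\emptyset$. Otherwise let $t=\lfloor|W|/M^2\rfloor$ and $m=Mt$, so that $Mm\leq|W|\leq2M^2t$. Take $J$, $A$, $B$ and $Q$ from Lemma \ref{lem:template}.

Let $(X,Y)$ be a bipartition of $F_{4m}$ with $|Y|\geq2m$, and identify $A$ with a subset of $Y$. Define a bipartite graph $H$ from $F_{4m}$ as follows. Delete $A$, add the elements of $B$ as new vertices, and join $b\in B$ to $x\in X$ whenever there is an $a\in A$ with $ab\in E(J)$ and $ax\in E(F_{4m})$. In other words, $b$ can play the role of any of its neighbours in $J$. The matchings in Lemma \ref{lem:template} therefore show that
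\begin{equation} \label{eq:flexible}
H[(V(H)\setminus Q)\cup Q']\text{ has a spanning copy of $F_{4m}$ for all $Q'\subset Q$ of size $m$.}
\end{equation}

The graph $H$ has $5m$ vertices and maximum degree at most $60\Delta$. By Proposition~\ref{prop:ramsey}, $R_r(H)\leq9600\Delta r^{60\Delta}m\leq Mm\leq|W|$, so we may regard $H$ as a monochromatic subgraph of $G[W]$. Since $|W|-5m\geq t$, Lemma \ref{lem:greedy} gives a set $Z\subset W\setminus V(H)$ of size $t$ with
\[
\tau\big(W\setminus(V(H)\cup Z)\big)\leq2\rho\log(2M^2)+1.
\]
Note that $|Q|=2m=2M|Z|$.

Now let $S\subset Q$ have size at most $m$. By Lemma \ref{lem:greedy}, we can remove at most $2\rho\log2+1$ tiles from $Q\setminus S$ so as to leave a set $Q'$ of exactly $m$ vertices. By \eqref{eq:flexible}, what remains of $V(H)\setminus S$ is the vertex set of one tile. Altogether we have partitioned $W\setminus(Z\cup S)$ into at most $L$ tiles.
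\end{proof}

\subsection{Covering leftover vertices} \label{sec:cover}

The next lemma provides the tile that disposes of one colour.

\begin{lemma} \label{lem:cover}
Let $U,Q,Z\subset V(G)$ be pairwise disjoint, with $|U|,|Q|\geq\gamma M|Z|>0$, and let $k=2\Delta^2|Z|$. Then there are a vertex $v\in Q$, a colour $c$ and a monochromatic copy $H$ of $F_k$ in $G[U\cup Q\cup Z]$ such that the set $U'=(N_c(v)\cap U)\setminus V(H)$ satisfies
\begin{enumerate}
\item[(a)] $|U'|\geq|U|/(2r)$, and
\item[(b)] $|N_c(z)\cap U'|<\gamma|U|$ for every $z\in Z\setminus V(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\gamma/(2\Delta)$. Since $\gamma M\geq(r/\lambda)^{\Delta+2}$ and $(r/\lambda)^2|Z|\geq2rk/\gamma$, we have
\begin{equation} \label{eq:sizes}
|U|,|Q|\geq(r/\lambda)^\Delta\cdot2rk/\gamma.
\end{equation}

We first choose $v$ and $c$. For each $v\in Q$, let $c(v)$ be a most frequent colour on the edges from $v$ to $U$. Call a tuple in $U^\Delta$ \emph{$c$-poor} if its entries have fewer than $k$ common neighbours of colour $c$ in $Q$. Consider the pairs $(v,\mathbf{u})$ in which $v\in Q$ and $\mathbf{u}$ is a $c(v)$-poor tuple with all entries in $N_{c(v)}(v)$. Each tuple lies in fewer than $k$ such pairs per colour, so there are at most $rk|U|^\Delta$ pairs. Fix a vertex $v$ that lies in at most $rk|U|^\Delta/|Q|$ of them, and put $c=c(v)$ and $N=N_c(v)\cap U$. Then $|N|\geq|U|/r$, so by \eqref{eq:sizes} the proportion of $c$-poor tuples in $N^\Delta$ is less than $\lambda^\Delta$. Also, \eqref{eq:sizes} gives $k\leq\gamma|N|/2$.

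Let $Z'=\{z\in Z:|N_c(z)\cap N|\geq\gamma|N|\}$. It suffices to find a copy $H$ of $F_k$ of colour $c$ in $G[U\cup Q\cup Z]$ that contains $Z'$. Indeed, (b) is then immediate, and (a) holds because $|U'|\geq|N|-k\geq|N|/2$.

Let $(X,Y)$ be a bipartition of $F_k$ with $|Y|\geq k/2=\Delta^2|Z|$. Each vertex of $Y$ shares a neighbour with at most $\Delta^2-1$ others, so we can greedily choose distinct vertices $y_z\in Y$, for $z\in Z'$, with pairwise disjoint neighbourhoods. Give each $x\in X$ a list: this is $N_c(z)\cap N$ if $x$ is adjacent to $y_z$, and $N$ if $x$ is adjacent to none of the $y_z$. Every list has size at least $\gamma|N|$.

We map the vertices of $X$, one at a time, to distinct vertices from their lists. At any stage and for any $y\in Y$, write down the images of the neighbours of $y$ mapped so far, and extend them to a $\Delta$-tuple by independent uniformly random elements of $N$. Let $p(y)$ be the probability that this tuple is $c$-poor. Initially $p(y)<\lambda^\Delta$.

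Suppose that $x$ is the next vertex to be mapped and that $y$ is one of its neighbours. The current value of $p(y)$ is the average of its new values over all $|N|$ ways of mapping $x$ into $N$. By Markov's inequality, at most $\lambda|N|$ of these give a new value greater than $p(y)/\lambda$. Exclude those images for all neighbours $y$ of $x$, and also exclude the vertices already used. Fewer than $\Delta\lambda|N|+k\leq\gamma|N|$ vertices are excluded, so we can map $x$ to a vertex of its list that is not.

Each $p(y)$ changes at most $\Delta$ times, so at the end $p(y)<1$. Hence, for every $y\in Y$, the images of the neighbours of $y$ extend to a tuple that is not $c$-poor, and so they have at least $k$ common neighbours of colour $c$ in $Q$. Map each $y_z$ to $z$; the lists ensure that its edges receive colour $c$. Then map the other vertices of $Y$ greedily to distinct such common neighbours in $Q$. This gives $H$.
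\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}} \label{sec:complete}

It remains to alternate between the last two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:reservoir} to $V(G)$, and call the resulting sets $U_0$ and $W_0$, where $|U_0|=2M|W_0|$. For $i=1,\dots,r+1$, round $i$ starts with sets $U_{i-1}\subset U_0$ and $W_{i-1}\subset W_0$ and runs as follows.
\begin{enumerate}
\item Apply Lemma \ref{lem:reservoir} to $W_{i-1}$ to obtain $Q_i$ and $Z_i$. If $Z_i=\emptyset$, stop.
\item Otherwise, apply Lemma \ref{lem:cover} to $U_{i-1}$, $Q_i$ and $Z_i$ to obtain a vertex $v_i\in Q_i$, a colour $c_i$ and a tile $H_i$. Set
\[
U_i=(N_{c_i}(v_i)\cap U_{i-1})\setminus V(H_i)\qquad\text{and}\qquad W_i=Z_i\setminus V(H_i).
\]
\end{enumerate}
By Lemma \ref{lem:cover}(a), every set $U_i$ that we construct satisfies $|U_i|\geq(2r)^{-i}|U_0|\geq\gamma|U_0|$. In particular, the hypotheses of that lemma hold in each round, since $|U_{i-1}|\geq\gamma|U_0|\geq\gamma M|Z_i|$ and $|Q_i|=2M|Z_i|$.

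We claim that the colours $c_i$ are distinct. Let $i<j$. Then $v_j\in W_{j-1}\subset W_i$, so by Lemma \ref{lem:cover}(b), $v_j$ has fewer than $\gamma|U_0|$ neighbours of colour $c_i$ in $U_i$. But $v_j$ is joined in colour $c_j$ to all of $U_j\subset U_i$, and $|U_j|\geq\gamma|U_0|$. Hence $c_i\neq c_j$. As there are only $r$ colours, the process stops with $Z_{\ell+1}=\emptyset$ for some $0\leq\ell\leq r$. Taking $S=\emptyset$ in Lemma \ref{lem:reservoir}, we get $\tau(W_\ell)\leq L$.

The tiles $H_1,\dots,H_\ell$ are pairwise disjoint, because $H_i$ avoids $U_i\cup W_i$ and all later ones lie in this set. The vertices outside these tiles are partitioned by $W_\ell$ and the sets
\[
P_0=V(G)\setminus\Big(W_0\cup\bigcup_{i=1}^{\ell}V(H_i)\Big),\qquad P_i=W_{i-1}\setminus\big(Z_i\cup V(H_i)\big)\quad(1\leq i\leq\ell).
\]
For $i\geq1$, the set $P_i$ is obtained from $W_{i-1}\setminus Z_i$ by deleting at most $2\Delta^2|Z_i|\leq|Q_i|/2$ vertices of $Q_i$. Similarly, $P_0$ is obtained from $V(G)\setminus W_0$ by deleting at most $2r\Delta^2|W_0|\leq|U_0|/2$ vertices of $U_0$. So Lemma \ref{lem:reservoir} gives $\tau(P_i)\leq L$ for all $0\leq i\leq\ell$, and we conclude that
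\[
\tau(V(G))\leq\ell+(\ell+2)L\leq r+(r+2)L=O(r^3\Delta^2\rho).\qedhere
\]
\end{proof}

\section{Concluding remarks}

Grinshpun and S\'ark\"ozy \cite{GS16} conjectured that for $\Delta\geq2$, every $\Delta$-bounded graph sequence, bipartite or not, satisfies $\tau_r(\FF)\leq\exp(\Delta^{C_r})$. Our argument does not prove this. The construction of the flexible graph in Lemma \ref{lem:reservoir} only needs $A$ to be an independent set, but Lemma \ref{lem:cover} uses bipartiteness in an essential way. The $r$-colour Ramsey number of a $k$-vertex graph of maximum degree $\Delta$ is at most $\exp(C_r'\Delta^2)k$ by \cite[Theorem 4.3]{FS09}, so the conjecture would follow from a positive answer to the following question.

\begin{problem}
Is there, for each $r$, a constant $C_r$ such that $\tau_r(\FF)\leq\Delta^{C_r}\rho_r(\FF)$ for all $\Delta\geq2$ and all $\Delta$-bounded graph sequences $\FF$?
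\end{problem}

\end{document}
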